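\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}
\title{On the Equations for a Function with a Conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two functions are conjugate when their gradients are orthogonal and equally
long. Baird and Eastwood described the functions of three variables that have
a conjugate by an inequality and, generically, three equations of third order.
We derive these from one formula for a curl and one matrix of rank one, and
obtain all three equations in closed form.
\end{abstract}
\maketitle

\section{Introduction}
A smooth real function $g$ is called a conjugate of a smooth real function $f$
when
$$|\nabla g|=|\nabla f|\quad\mbox{and}\quad\nabla f\cdot\nabla g=0,$$
that is, when the mapping $(f,g)$ is semiconformal~\cite{BW}. Which functions
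have a conjugate? In the plane the local answer is the harmonic functions.
In~${\mathbb R}^3$, Baird and Eastwood found necessary conditions
in~\cite{BE04} and completed them to a characterisation in~\cite{BE}. The
purpose of this article is to give a simpler proof of their main result,
\cite[Theorem~5]{BE}, including the elimination that turns it into conformally
invariant differential equations for~$f$ alone. We know of no previous proof
other than theirs.

An example from \cite{BE} shows what to expect. In cylindrical coordinates
$(r,\theta,z)$, a function $f(r)$ with $f'(r)^2=1+r^{-2}$ has the two
conjugates $z+\theta$ and $z-\theta$. In the generic case there are likewise
two candidates for $\nabla g$, up to sign, and one must decide whether either
is a gradient.

Throughout, $f$ is smooth on an open ball $U\subseteq{\mathbb R}^3$. We write
$$u=(f_a)\qquad H=(f_{ab})\qquad T=(f_{abc})$$
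for its first three derivatives and sum over repeated indices. Symmetric
matrices are also regarded as bilinear forms. All products are extended
complex multilinearly. As in~\cite{BE}, put
\begin{gather*}
J=|u|^2\qquad Z=H(u,u)+J\tr H\\
X=2|Hu|^2-J\tr(H^2)+J(\tr H)^2\qquad Y=Z^2-2JX,
\end{gather*}
and assume $J>0$. This is automatic in the \emph{generic case} $X<0$.

In \S\ref{nec} the candidates for $\nabla g$ are found as the null vectors of a
binary quadratic form. In \S\ref{int} a single differentiation gives the curl
of a candidate. The main theorem (Theorem~\ref{main}) is read off from this
formula in~\S\ref{res}. There we also write down the tensor product of the two
candidates in terms of~$f$, so that eliminating them is a mere substitution.
This replaces the computations in normal coordinates and the catalogue of
invariants in \cite[\S4, Appendices A and B]{BE}. It also produces the third
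equation, which is not written out there. We do not need, and do not rederive,
the expansions in terms of that catalogue. The degenerate cases are treated
in~\S\ref{special}, and conformal invariance in Appendix~\ref{conf}.

The overall plan, namely to find the candidates, differentiate their defining
equations and symmetrise the result, is that of~\cite{BE}. Encoding a conjugate
pair as a complex null vector is standard~\cite{BE10,BW,N}. Other debts are
noted where they occur.

One point about the statement should be made plain. The three equations say
that at each point one of the two candidates has zero curl. The proof in
\cite{BE} tacitly takes this to be the same candidate at all nearby points.
Theorem~\ref{main} gives the exact criterion for every smooth $f$ with $X<0$.
It also shows that the tacit assumption holds off a closed nowhere dense set,
which is empty for real-analytic~$f$. At the points of that set, sufficiency of
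the three equations by themselves is established neither by the argument of
\cite{BE} nor here. The example in \S\ref{example} shows that it is not a
formality.

\section{The necessary inequality}\label{nec}
Following~\cite{BE}, a \emph{conjugate direction} is a real vector $\omega$
with
\begin{equation}\label{direction}
u\cdot\omega=0\qquad|\omega|^2=J\qquad H(u,u)+H(\omega,\omega)=0.
\end{equation}
In terms of $\zeta=u+i\omega$, these equations read $\zeta\cdot\zeta=0$ and
$H(\zeta,\bar\zeta)=0$.

\begin{thm}\label{inequality}
The gradient of a conjugate of $f$ is a conjugate direction. At a given point
there are no conjugate directions if $X>0$, four if $X<0$, two if $X=0\neq Y$,
and a circle of them if $X=Y=0$. In particular, a function with a conjugate
has $X\leq0$.
\end{thm}
\begin{proof}
Let $\omega$ be any smooth real vector field with $\zeta\cdot\zeta=0$.
Introduce the unit vector $\nu=u\times\omega/J$ and write
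$$\curl\omega=\alpha u+\beta\omega+\gamma\nu.$$
The identity $\nabla_vv=\frac12\nabla(v\cdot v)+(\curl v)\times v$ gives
$\nabla_\zeta\zeta=i(\curl\omega)\times\zeta$. Also $\bar\zeta=2u-\zeta$. Hence
\begin{equation}\label{derivatives}
\nabla_\zeta\zeta=\gamma\zeta-(\alpha+i\beta)J\nu\qquad
\nabla_\zeta\bar\zeta=2H\zeta-\nabla_\zeta\zeta.
\end{equation}
Since $\bar\zeta$ is null, $\bar\zeta\cdot\nabla_\zeta\bar\zeta=0$. By
(\ref{derivatives}) this says
\begin{equation}\label{gamma}
J\gamma=H(\zeta,\bar\zeta).
\end{equation}
A gradient has $\gamma=0$, which proves the first assertion.

The conjugate directions are the vectors of length $\sqrt J$ in the plane
$u^\perp$ that are null for the form
$$B=JH+H(u,u)\,{\mathrm{Id}}.$$
With the third axis along~$u$, the restriction of $B$ to this plane is
$$J\begin{pmatrix}f_{11}+f_{33}&f_{12}\\ f_{12}&f_{22}+f_{33}\end{pmatrix},$$
while
$$\frac{X}{2J}=\sum_af_{a3}^2+\sum_{a<b}(f_{aa}f_{bb}-f_{ab}^2)
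=(f_{11}+f_{33})(f_{22}+f_{33})-f_{12}^2.$$
So the restriction has trace $Z$ and determinant~$JX/2$. In the four cases
listed it is definite, indefinite, of rank one, and zero.
\end{proof}

The possibility of arguing on the plane $u^\perp$ is mentioned in
\cite[\S2]{BE}. For a conjugate direction $\omega$, put $E=JH(\omega,\nu)$.
Computing the same trace and determinant in the orthonormal basis
$\omega/\sqrt J,\nu$, we find
\begin{equation}\label{entries}
B(\omega,\omega)=0\quad\ B(\omega,\nu)=E\quad\ B(\nu,\nu)=Z\quad\
E^2=-\tfrac12J^2X.
\end{equation}

\section{Integrability of a conjugate direction}\label{int}
To a conjugate direction attach the real quantities $p$ and $q$ given by
$$p+iq=T(\zeta,\zeta,\bar\zeta)+2H\zeta\cdot H\zeta.$$
They are the two expressions of \cite[Theorem~3]{BE}:
\begin{align*}
p&=T(u,u,u)+T(u,\omega,\omega)+2|Hu|^2-2|H\omega|^2\\
q&=T(u,u,\omega)+T(\omega,\omega,\omega)+4Hu\cdot H\omega.
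\end{align*}

\begin{thm}\label{curlthm}
Every smooth field $\omega$ of conjugate directions satisfies
\begin{equation}\label{curl}
2E\curl\omega=p\,\omega-q\,u.
\end{equation}
\end{thm}
\begin{proof}
By (\ref{gamma}) we have $\gamma=0$. Differentiate $H(\zeta,\bar\zeta)=0$
along $\zeta$ and use~(\ref{derivatives}):
\begin{align*}
0&=T(\zeta,\zeta,\bar\zeta)+H(\nabla_\zeta\zeta,\bar\zeta)
   +H(\zeta,2H\zeta-\nabla_\zeta\zeta)\\
 &=p+iq-2iH(\omega,\nabla_\zeta\zeta)\\
 &=p+iq+2iE(\alpha+i\beta).
\end{align*}
Thus $2E\beta=p$ and $2E\alpha=-q$.
\end{proof}

\begin{cor}\label{closed}
If $X<0$, a smooth field of conjugate directions is the gradient of a conjugate
on $U$ if and only if $p=q=0$ on~$U$.
\end{cor}
\begin{proof}
Here $E\neq0$ by~(\ref{entries}), the vectors $u$ and $\omega$ are independent,
and a field on a ball is a gradient exactly when its curl vanishes.
\end{proof}

\section{Resolving the equations in the generic case}\label{res}
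In this section $X<0$ on~$U$, so that $Y>0$. Since $B(\omega,\nu)\neq0$, the
four conjugate directions are simple zeros of $B$ on the circle of radius
$\sqrt J$ in~$u^\perp$. By the implicit function theorem, and because $U$ is a
ball, they form four smooth fields $\pm\omega,\pm\eta$. Write $p^+,q^+$ for the
quantities attached to $\omega$ and $p^-,q^-$ for those attached to~$\eta$.
Reversing a direction preserves $p$ and changes the sign of~$q$.

\begin{thm}\label{main}
Let $f$ be smooth with $X<0$ on~$U$.
\begin{enumerate}
\item[(a)] There is a smooth conjugate on $U$ if and only if $p^+=q^+=0$ on $U$
or $p^-=q^-=0$ on~$U$.
\item[(b)] The equations
\begin{equation}\label{three}
p^+p^-=0\qquad q^+q^-=0\qquad(p^+q^-)^2+(p^-q^+)^2=0
\end{equation}
hold on $U$ if and only if $f$ has a smooth conjugate near each point of a
dense open subset of~$U$.
\item[(c)] If {\rm(\ref{three})} holds on~$U$, there is a smooth conjugate near
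every point at which $p^\pm,q^\pm$ do not all vanish to infinite order. If $f$
is moreover real-analytic, there is a conjugate on all of~$U$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{inequality} and continuity, the gradient of a conjugate on $U$
is one of the fields $\pm\omega,\pm\eta$. So (a) is Corollary~\ref{closed}.

Put $N^\pm=(p^\pm)^2+(q^\pm)^2$. Multiplying out shows that (\ref{three}) is
equivalent to $N^+N^-=0$. If this holds, then $N^-$ vanishes on the open set
$\{N^+\neq0\}$ and $N^+$ vanishes on the interior of its complement. The union
of these sets is dense, and (a) applies to any ball in either. Conversely,
local conjugates on a dense set give $N^+N^-=0$ by (a) and continuity. This
proves~(b).

For (c), suppose that some derivative of $N^+$, say, of order zero or more, is
non-zero at a point and hence on a ball about it. The zero set of $N^+$ has no
interior in that ball, so $N^-=0$ there. If $f$ is real-analytic then so
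are~$N^\pm$, and one of them vanishes on~$U$. In both cases (a) applies.
\end{proof}

It remains to express these conditions in terms of $f$ alone. Let $R$ be the
skew matrix of $v\mapsto u\times v$ and put
\begin{equation}\label{Phi}
\Phi=RBR^t+ER.
\end{equation}
The first term is a symmetric matrix, polynomial in $u$ and~$H$. In the second,
$E=\pm J\sqrt{-X/2}$.

\begin{lemma}\label{rankone}
After reversing $\eta$ if necessary, $\Phi=\sqrt Y\,\omega\,\eta^t$.
\end{lemma}
\begin{proof}
We have $R=\nu\omega^t-\omega\nu^t$, since both sides agree on $u,\omega,\nu$.
So (\ref{entries}) gives
$RBR^t=Z\omega\omega^t-E(\nu\omega^t+\omega\nu^t)$, whence
\begin{equation}\label{factor}
\Phi=\omega\mu^t,\quad\mbox{where }\mu=Z\omega-2E\nu.
\end{equation}
The vector $\mu$ lies in $u^\perp$ and is not parallel to~$\omega$. By
(\ref{entries}) again, $B(\mu,\mu)=0$ and $|\mu|^2=JZ^2+4E^2=JY$. Therefore
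$\mu=\pm\sqrt Y\eta$.
\end{proof}

Equivalent formulae for $\eta$ and for the symmetric part of $\omega\eta^t$
occur in \cite[Lemma~6 and Appendix~B]{BE}. The gain comes from keeping the
skew part as well. Any polynomial that is homogeneous of equal degrees in
$\omega$ and $\eta$ is a polynomial in the products $\omega_a\eta_b$, and so
can be evaluated by substituting~$\Phi$.

To make $p$ and $q$ homogeneous, use $|\omega|^2=J$. Then
$Jp=p_{ab}\omega_a\omega_b$ and $Jq=q_{abc}\omega_a\omega_b\omega_c$, where
\begin{align*}
p_{ab}&=J(f_{abc}f_c-2f_{ac}f_{bc})+\big(T(u,u,u)+2|Hu|^2\big)\delta_{ab}\\
q_{abc}&=Jf_{abc}+\delta_{ab}(f_{cde}f_df_e+4f_{cd}f_{de}f_e).
\end{align*}
Define
\begin{gather*}
\tilde p_{ab}=p_{kl}\Phi_{ka}\Phi_{lb}\qquad
\tilde q_{abc}=q_{klm}\Phi_{ka}\Phi_{lb}\Phi_{mc}\\
v_a=\Phi_{ak}q_{kbc}\tilde p_{bc}\qquad w_a=\tilde q_{abc}p_{bc}.
\end{gather*}

\begin{thm}\label{explicit}
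The quantities
$$I_1=\tilde p_{ab}p_{ab}\qquad I_2=\tilde q_{abc}q_{abc}\qquad
I_3=|v|^2+|w|^2$$
are polynomials in $f_a,f_{ab},f_{abc}$, and
\begin{equation}\label{values}
\begin{gathered}
I_1=J^2Yp^+p^-\qquad I_2=J^2Y^{3/2}q^+q^-\\
I_3=J^5Y^3\big((p^+q^-)^2+(p^-q^+)^2\big).
\end{gathered}
\end{equation}
Thus {\rm(\ref{three})} is the system $I_1=I_2=I_3=0$. Moreover, $f$ has a
smooth conjugate on $U$ if and only if $\tilde p_{ab}$ and $\tilde q_{abc}$
vanish on $U$ for one of the two choices $E=\pm J\sqrt{-X/2}$
in~{\rm(\ref{Phi})}.
\end{thm}
\begin{proof}
Lemma~\ref{rankone} gives
\begin{gather*}
\tilde p_{ab}=JYp^+\eta_a\eta_b\qquad
\tilde q_{abc}=JY^{3/2}q^+\eta_a\eta_b\eta_c\\
v=J^2Y^{3/2}p^+q^-\omega\qquad w=J^2Y^{3/2}p^-q^+\eta,
\end{gather*}
and (\ref{values}) follows. Changing the sign of $E$ transposes $\Phi$ and so
exchanges $\omega$ with~$\eta$. With Theorem~\ref{main}(a), this proves the
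last assertion. It also shows that each $I_j$ is unchanged by $E\mapsto-E$. We
may therefore discard the odd powers of $E$ in~$I_j$, and the even powers are
polynomial because $E^2=-\frac12J^2X$.
\end{proof}

The invariants called $P$ and $Q$ in \cite[\S4]{BE} are $8YI_1/J^2$
and~$I_2/J^2$.

\section{Special cases}\label{special}
\subsection{One conjugate direction up to sign}
Suppose that $X=0$ and $Y\neq0$ throughout~$U$. Then $E=0$ and $Z\neq0$. The
derivation of (\ref{factor}) still applies and gives
$$W:=RBR^t/Z=\omega\omega^t.$$
In particular, the two conjugate directions form smooth fields~$\pm\omega$. Put
$$C_{ad}=\epsilon_{abc}(W_{de}\nabla_bW_{ce}-W_{dc}f_{be}f_e),$$
where $\epsilon_{abc}$ is the volume form. Then $Z^3C$ is polynomial in
$f_a,f_{ab},f_{abc}$. As in \cite[Corollary~10]{BE}, two equations suffice.

\begin{thm}
In this case $f$ has a smooth conjugate on $U$ if and only if $\tr C=0$ and
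$|C^tu|^2=0$.
\end{thm}
\begin{proof}
From $|\omega|^2=J$ we get $\omega_e\nabla_b\omega_e=f_{be}f_e$, and hence
$C=J(\curl\omega)\,\omega^t$. The two equations therefore say that
$\curl\omega$ is orthogonal to $\omega$ and to~$u$. It is orthogonal to $\nu$
by~(\ref{gamma}).
\end{proof}

\subsection{Infinitely many conjugate directions}
The functions with $X=Y=0$ are classified in \cite[Theorem~11]{BE}. The
existence of conjugates does not require the classification. These functions
are the limiting Carleman weights of Kenig, Sj\"ostrand and Uhlmann, and the
following construction is theirs \cite[\S4]{KSU}.

\begin{thm}
If $X=Y=0$ on~$U$, then $f$ has infinitely many conjugates near each point,
even modulo constants.
\end{thm}
\begin{proof}
The flow of $u/J$ carries level surfaces of $f$ to level surfaces. The Lie
derivative along it of the metric $J\delta$ restricts on $u^\perp$ to $2B/J$,
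which is now zero. So the flow maps level surfaces isometrically for this
metric. On one of them let $g$ be the signed distance from any smooth curve
through the given point, and extend $g$ to be constant along the flow. Then
$u\cdot\nabla g=0$ and $|\nabla g|^2=J$.
\end{proof}

\section{An example}\label{example}
On a curved manifold, the integrable direction really can change from one
candidate to the other. Let $\phi(t)=e^{-1/t}$ for $t>0$ and $\phi(t)=0$
otherwise. Near the origin of $(t,x,y)$-space take $f=t$ and the inverse metric
$$\partial_t^2+(1+\phi(t))\,\partial_x^2+2t\,\partial_x\partial_y
+(1+\phi(-t))\,\partial_y^2.$$
Section~\ref{nec} applies unchanged with the Levi-Civita connection, and
$X=-\frac12$ at $t=0$. The function $x$ is a conjugate where $t\leq0$, and $y$
is a conjugate where $t\geq0$. So at each point one of the two candidates has
zero curl. Yet a conjugate $g$ near the origin would be independent of $t$ and
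satisfy
$$(1+\phi(t))g_x^2+2tg_xg_y+(1+\phi(-t))g_y^2=1$$
for all small~$t$. This is impossible, since $1,t,\phi(t),\phi(-t)$ are
linearly independent. We do not know whether such a change can occur for the
Euclidean metric. By Theorem~\ref{main}(c), it could do so only where both
curls vanish to infinite order.

\appendix
\section{Conformal invariance}\label{conf}
Replace $\delta$ by another flat metric $\Omega^2\delta$ and put
$\Upsilon=\nabla\log\Omega$. The Hessian becomes
$$f_{ab}-\Upsilon_af_b-\Upsilon_bf_a+(\Upsilon\cdot u)\delta_{ab}.$$
On $u^\perp$, the two terms of $B/J=H+J^{-1}H(u,u)\delta$ change by
$(\Upsilon\cdot u)\delta$ and $-(\Upsilon\cdot u)\delta$ respectively. So this
restricted form is invariant, and hence so are the conjugate directions,
regarded as $1$-forms.

Say that a quantity has weight $k$ if it is multiplied by~$\Omega^k$. The
vectors $u,\omega,\nu,\curl\omega$ have weights $-2,-2,-1,-3$, and $J$ has
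weight~$-2$. By~(\ref{entries}), the scalars $Z,E,X,Y$ have weights
$-4,-5,-6,-8$. When $X<0$, formula (\ref{curl}) now shows that $p^\pm$ and
$q^\pm$ have weight~$-6$. By~(\ref{values}), $I_1,I_2,I_3$ have weights
$-24,-28,-58$. These transformation laws are polynomial identities in the jet
of~$f$. They hold on the open set $X<0$, and therefore for all jets.

\end{document}
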